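\documentclass[10pt]{amsart}

\usepackage{times,amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Faithful actions of affine groups on homology]{Faithful actions of affine groups on the zero holonomy homology of origamis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every origami is covered by an origami whose affine group acts faithfully on the zero holonomy part of the homology. On these covers, the $(k+1)$-th Kontsevich--Zorich exponent is at least $1-C(k/g)^2$ for every ergodic invariant probability measure of the Teichm\"uller flow on the closed orbit, and in particular for every affine pseudo-Anosov map. The expansion is produced by degeneracy: it appears in the large cyclic covers of any Veech surface which has an integral cohomology class with finite orbit. For the Eierlegende Wollmilchsau, we obtain in this way discrete and faithful representations of a subgroup of finite index of $SL(2,\Z)$ with Zariski dense image in $Sp(4,\R)$.
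\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this article is to show that the affine group of a Veech surface can act on the non tautological part of the homology without any kernel, and with an expansion which is almost maximal along every recurrent geodesic. Our examples are built from the surfaces where this action is as small as possible. We first fix some vocabulary and describe what was known.

\subsection{The affine group and the Kontsevich--Zorich cocycle}

Let $(M,\omega)$ be a compact translation surface of genus $g\geq2$. We write $\Aff(M)$ for its group of orientation preserving affine homeomorphisms, and $D\phi\in SL(2,\R)$ for the derivative of $\phi\in\Aff(M)$. The homomorphism $D$ has finite kernel and discrete image. If the image is a lattice, $(M,\omega)$ is a \emph{Veech surface}. This is the case for \emph{origamis}, the covers of $\R^2/\Z^2$ which are unramified outside the origin.

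The affine group preserves the decomposition
$$H_1(M,\R)=H_1^{st}\oplus H_1^{(0)},$$
where $H_1^{(0)}$ consists of the classes of zero holonomy and $H_1^{st}$ is its symplectic orthogonal. The holonomy identifies $H_1^{st}$ with $\R^2$, and $\phi$ acts there by $D\phi$. So only the action on $H_1^{(0)}$ is in question.

For a Veech surface, this action defines the reduced Kontsevich--Zorich cocycle over the Teichm\"uller flow $G_t=\mathrm{diag}(e^t,e^{-t})$ on the closed orbit $SL(2,\R)/D\Aff(M)$. Each ergodic $G_t$-invariant probability measure $\mu$ on this orbit has non negative Lyapunov exponents
$$1=\lambda_1^\mu>\lambda_2^\mu\geq\dots\geq\lambda_g^\mu\geq0,$$
the first one coming from $H_1^{st}$. If $\mu$ is carried by the periodic orbit of a pseudo-Anosov map $\phi\in\Aff(M)$ with dilatation $\lambda(\phi)$, then $\lambda(\phi)^{\lambda^\mu_{k+1}}$ is the $k$-th largest modulus of an eigenvalue of $\phi$ on $H_1^{(0)}$.

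\begin{definition}
The \emph{Kontsevich--Zorich monodromy} of an origami is the image of its affine group in the symplectic group of the rational vector space $H_1^{(0)}$. It is \emph{arithmetic} if it has finite index in the group of integral points of its Zariski closure, and \emph{thin} otherwise (see Sarnak~\cite{Sa}).
\end{definition}

\subsection{Finite actions and faithful actions}

One end of the range of possible actions is well understood. Forni~\cite{Fo06} and Forni--Matheus~\cite{FM} found two origamis, of genus $3$ and $4$, with $\lambda_2^\mu=0$ for the Haar measure. The first one is the \emph{Eierlegende Wollmilchsau}, the regular cover of the torus with group the quaternion group. Matheus and Yoccoz~\cite{MY} computed the action of the two affine groups and proved that it is through finite groups on $H_1^{(0)}$. By M\"oller~\cite{Mo} and Aulicino--Norton~\cite{AN}, no other Teichm\"uller curve is totally degenerate.

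The other end would be an injective action on $H_1^{(0)}$, and we know of no example in the literature. Hubert and Matheus~\cite{HM} looked for one in genus $3$, in connection with Sarnak's question on thin monodromies. Their candidate turned out to have a kernel and an arithmetic monodromy. Many more arithmetic examples, including all origamis of genus $2$, are discussed in~\cite{BKK}. By Proposition~\ref{p.thin} below, none of them is faithful. The cyclic and abelian covers of the pillowcase studied by Eskin--Kontsevich--Zorich~\cite{EKZ} and Wright~\cite{Wr} can have exponents close to $1$ for the Haar measure, but their homology splits into pieces of dimension at most two, on which the action has a kernel.

A given mapping class can be detected in the homology of a finite cover (Koberda~\cite{Ko}), and a given pseudo-Anosov map has an eigenvalue outside the unit circle in a finite cover (Hadari~\cite{Ha}, Liu~\cite{Liu}). There the cover depends on the map. We ask here for one cover which works for the whole affine group, once the obvious eigenvalues on $H_1^{st}$ have been removed.

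\subsection{Statement of the results}

Let $\eta\in H^1(M,\Z)$ be a primitive class. We denote by $M_N$ the unramified cyclic cover of $M$ of degree $N$ defined by $\eta$ modulo $N$. Its genus is $g_N=N(g-1)+1$. We fix a Euclidean norm on $H_1^{(0)}(M_N)$, and write $\sigma_1(\phi)\geq\sigma_2(\phi)\geq\cdots$ for the singular values of $\phi\in\Aff(M_N)$ on this space.

\begin{theorem}\label{t.A}
Let $(M,\omega)$ be a Veech surface, and let $\eta\in H^1(M,\Z)$ be a primitive class whose orbit under $\Aff(M)$ is finite. There is a constant $C$ such that the following holds for all large $N$.
\begin{enumerate}
\item The action of $\Aff(M_N)$ on $H_1^{(0)}(M_N)$ is faithful.
\item There is $c_N>0$ such that, for all $\phi\in\Aff(M_N)$ and $1\leq k<g_N$,
$$\sigma_k(\phi)\geq c_N\,\|D\phi\|^{\,1-C(k/g_N)^2}.$$
\item For every ergodic $G_t$-invariant probability measure $\mu$ on the closed orbit of $M_N$, and for $1\leq k<g_N$,
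$$\lambda^\mu_{k+1}\geq1-C(k/g_N)^2 .$$
\end{enumerate}
\end{theorem}

In particular, there is $c>0$ such that \emph{every} affine pseudo-Anosov map $\phi$ of $M_N$ has at least $c\,g_N$ eigenvalues of modulus at least $\lambda(\phi)^{1/2}$ on $H_1^{(0)}$.

The hypothesis on $\eta$ looks restrictive, but it is often satisfied in a finite cover.

\begin{theorem}\label{t.B}
\begin{enumerate}
\item Every origami is covered by an origami which satisfies the hypothesis of Theorem~\ref{t.A}. It is therefore covered by origamis for which the conclusions of Theorem~\ref{t.A} hold. The Kontsevich--Zorich monodromy of the latter is isomorphic to the affine group, and is thin.
\item Let $M$ be a Veech surface with an affine involution of derivative $-\Id$ whose quotient has genus at most $2$. Then $M$ is covered by a Veech surface which satisfies the hypothesis of Theorem~\ref{t.A}.
\end{enumerate}
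\end{theorem}

The second part applies to all Veech surfaces of genus $2$, to the regular polygons, and to the Prym surfaces of genus $3$ and $4$. In the basic example we can also identify the group which carries the expansion.

\begin{theorem}\label{t.C}
Let $M$ be the Eierlegende Wollmilchsau, and let $\eta\in H^1(M,\Z)$ be a primitive class vanishing on $H_1^{st}$. There is a free subgroup $\Gamma$ of finite index in $\Aff(M)$ with the following property. For all large $N$, the group $\Gamma$ lifts to $M_N$ and preserves a $4$-dimensional subspace of $H_1^{(0)}(M_N)$, on which it acts faithfully, as a discrete and Zariski dense subgroup of $Sp(4,\R)$.
\end{theorem}

The mechanism is the following. As $\eta$ is invariant, a fixed subgroup of finite index of the affine group acts on the homology with coefficients twisted by $z^\eta$, for all $z\in\C^*$ at once. For $z=1$, the action contains the tautological representation. For a root of unity $z\neq1$, it is part of the zero holonomy homology of a finite cover. We show that the tautological expansion survives when $z$ is moved away from $1$. The delicate point is the behaviour in the cusps. There we use that $\eta$ vanishes on all cylinders, so that multitwists remain unipotent for every $z$.

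\begin{remark}
Several ingredients come from elsewhere. Hooper and Weiss~\cite{HW} used invariant classes to construct $\Z$-covers with a lattice Veech group. Twisting the action on homology by a character is the construction of Burau and Magnus; it was applied to pseudo-Anosov maps by McMullen~\cite{McM} and to the Teichm\"uller flow by Forni~\cite{Fo22}. Our estimate for products of matrices is a cone argument, of the kind behind the avalanche principle of Goldstein--Schlag~\cite{GS} and the stability of Anosov representations~\cite{La}. For variations of Hodge structure of weight $3$, monodromy groups of Anosov type were found by Filip~\cite{Fi}, by a different method.
\end{remark}

\begin{remark}
We do not know whether every Veech surface has a cover as in Theorem~\ref{t.B}. Our method gives no faithful action in small genus, and the Zariski closures that we obtain are much smaller than the full symplectic group of $H_1^{(0)}(M_N)$.
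\end{remark}

\section{Proof of Theorem~\ref{t.A}}\label{s.A}

In Subsection~\ref{ss.segments}, we cut the orbits of the Teichm\"uller flow into segments and recall Forni's estimate for the Hodge norm. In Subsection~\ref{ss.rho}, we define the family of representations $\rho_z$. We attach a normalized matrix to each segment in Subsection~\ref{ss.normalized}, and multiply these matrices in Subsection~\ref{ss.products}. The finite covers are treated in Subsection~\ref{ss.covers}.

We fix a zero $p$ of $\omega$ and a subgroup $\Gamma$ of finite index in $\Aff(M)$ which fixes $p$ and $\eta$. We choose $\Gamma$ torsion free. Then $D$ is injective on $\Gamma$, and $\Gamma$ is a free group. The letters $C$ and $c$ stand for positive constants which depend only on $M$, $\eta$ and $\Gamma$, and may change from line to line.

\subsection{Segments}\label{ss.segments}

The class $\eta$ plays no role in this subsection. Choose a $\Gamma$-invariant family of open horoballs at the cusps of $D\Gamma$, in the hyperbolic plane $SO(2)\backslash SL(2,\R)$. We take them so small that an orbit of $G_t$ needs a time at least $1$ to go from one horoball to another, and that the class of $\Id$ is not in their closure. The \emph{thick part} is the set $\mathcal T$ of matrices which project outside the horoballs. We can write $\mathcal T=K\cdot D\Gamma$, where $K$ is a compact neighborhood of $SO(2)$.

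\begin{definition}
A \emph{segment} is a quadruple $I=(h,s,h',\gamma)$ with $h,h'\in K$, $s\geq0$, $\gamma\in\Gamma$ and
$$G_s\,h=h'\,D\gamma .$$
Its \emph{thick length} $\ell$ is the measure of $\{u\in[0,s]\,;\ G_uh\in\mathcal T\}$.
\end{definition}

If $0\leq u\leq s$ and $G_uh\in\mathcal T$, we can write $G_uh=h''D\gamma'$ with $h''\in K$, $\gamma'\in\Gamma$. This cuts $I$ into the two segments $(h,u,h'',\gamma')$ and $(h'',s-u,h',\gamma\gamma'^{-1})$, whose thick lengths add up to $\ell$.

We use the following result of Forni (\cite[Section 2]{Fo02}; see also~\cite{FMZ}). For $A\in SL(2,\R)$, let $\|\cdot\|_A$ be the Hodge norm on $H_1^{(0)}$ given by the complex structure of $A\cdot(M,\omega)$. There is a continuous function $\Lambda<1$ on $SL(2,\R)/D\Gamma$ such that
$$\Big|\frac{d}{dt}\log\|x\|_{G_tA}\Big|\leq\Lambda(G_tA)\qquad\text{for all }x\in H_1^{(0)}-\{0\}.$$
Let $\kappa\in(0,1]$ be such that $\Lambda\leq1-\kappa$ on $\mathcal T$. For a segment, we have $\|\gamma x\|_{h'}=\|x\|_{G_sh}$, and the norms $\|\cdot\|_h$, $h\in K$, are uniformly equivalent. Hence
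\begin{equation}\label{e.forni}
\big\|\gamma|_{H_1^{(0)}}\big\|\leq C\,e^{s-\kappa\ell}.
\end{equation}

By Veech~\cite{Ve}, the direction fixed by a parabolic element of $\Gamma$ decomposes $M$ into cylinders, and a power of this element is a \emph{multitwist}: it is the identity on the boundaries of the cylinders, and performs $n_j$ Dehn twists in the $j$-th cylinder, the integers $n_j\neq0$ being all of the same sign.

\begin{lemma}\label{l.syllables}
There are a finite set $\Phi\subset\Gamma$ and finitely many multitwists $P_1,\dots,P_m\in\Gamma$ with the following property. Every segment can be cut into at most $3\ell+3$ segments $(h_i,s_i,h_i',\gamma_i)$ such that
$$\gamma_i=\alpha\,P_j^{\,a}\,\beta,\qquad\alpha,\beta\in\Phi,\quad 1\leq j\leq m,\quad|a|\leq Ce^{s_i}.$$
\end{lemma}

\begin{proof}
A segment meets at most $\ell+1$ horoballs. We cut it each time it enters or leaves one of them. Then we cut the remaining pieces, which are at most $\ell+2$ and have total duration $\ell$, into pieces of duration at most $1$. This gives at most $3\ell+3$ pieces.

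For a piece of duration at most $1$, the matrix $D\gamma_i$ is bounded, so $\gamma_i$ lies in a finite set. We take $a=0$.

Choose one reference horoball for each cusp, and a multitwist $P_j$ in its stabilizer. The projection of $K$ meets the boundary of only finitely many horoballs. So, for a piece which crosses a horoball, there are $\alpha,\beta$ in a fixed finite set such that $\alpha^{-1}\gamma_i\beta^{-1}$ stabilizes a reference horoball. The powers of $P_j$ have finite index in this stabilizer. After enlarging the finite set, we get $\gamma_i=\alpha P_j^a\beta$. Finally, $|a|\leq C\|DP_j^a\|\leq C\|D\gamma_i\|\leq Ce^{s_i}$.
\end{proof}

\subsection{The infinite cyclic cover and the representations $\rho_z$}\label{ss.rho}

As $\eta$ is primitive, there is a standard system of simple closed curves $a_1,b_1,\dots,a_g,b_g$ such that $\eta(a_1)=1$ and $\eta$ vanishes on the other curves. The class of $b_1$ is Poincar\'e dual to $\pm\eta$. It is fixed by $\Gamma$, and $D\Gamma$ fixes no vector of $\R^2-\{0\}$. Hence $b_1\in H_1^{(0)}$, and $\eta$ vanishes on $H_1^{st}$.

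Let $M_\infty$ be the infinite cyclic cover defined by $\eta$, let $z$ be the generator of its deck group, and let $R=\Z[z,z^{-1}]$. The surface $M_\infty$ is an infinite chain of copies of $M$ cut along $b_1$. Therefore
$$H_1(M_\infty,\Z)=\Z\,\wt b_1\ \oplus\ \bigoplus_{i=2}^g\big(R\,\wt a_i\oplus R\,\wt b_i\big),\qquad(z-1)\,\wt b_1=0,$$
where the tilde denotes a lift. We denote by $\mathcal V$ the quotient of this $R$-module by its torsion submodule $\Z\wt b_1$. It is free of rank $2g-2$.

Fix a point $\wt p\in M_\infty$ above $p$. Each $\gamma\in\Gamma$ has a unique lift $\wt\gamma$ which fixes $\wt p$, and this lift commutes with $z$. The action of the lifts on $\mathcal V$ is a homomorphism
$$\rho:\Gamma\longrightarrow GL(2g-2,R).$$
Evaluating the entries at a complex number $z\neq0$, we obtain representations $\rho_z$ of $\Gamma$ on the same space $V=\C^{2g-2}$. They depend holomorphically on $z$, and they are real when $z$ is real.

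The representation $\rho_1$ is the action on the complexification of $\ker\eta/\Z b_1$. It splits as
\begin{equation}\label{e.split}
V=V^{st}\oplus V^{(0)},
\end{equation}
where $V^{st}=H_1^{st}\otimes\C=\C^2$, with $\gamma$ acting by $D\gamma$, and $V^{(0)}$ is a subquotient of $H_1^{(0)}\otimes\C$. We give $V$ a Hermitian norm which is standard on $\C^2$ and for which the sum \eqref{e.split} is orthogonal. For $z\neq1$, the decomposition \eqref{e.split} need not be invariant under $\rho_z$.

\begin{lemma}\label{l.unipotent}
If $P\in\Gamma$ is a multitwist, then $\rho(P)=\Id+\mathcal N$ with $\mathcal N^2=0$. In particular, $\rho_z(P^a)=\Id+a\,\mathcal N(z)$ for all $a\in\Z$.
\end{lemma}

\begin{proof}
Let $c_j$ be the core curves of the cylinders. With a suitable sign convention for the intersection form, $P$ acts on homology by $x\mapsto x+\sum_jn_j(x\cdot c_j)c_j$. As $P$ fixes $\eta$, we have $\sum_jn_j(x\cdot c_j)\eta(c_j)=0$ for all $x$. Taking $x=b_1$ gives $\sum_jn_j\eta(c_j)^2=0$. So $\eta(c_j)=0$ for all $j$.

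Thus the preimage of each cylinder is a disjoint union of cylinders, each mapped homeomorphically onto it. The map which twists $n_j$ times in every lift of the $j$-th cylinder is a lift of $P$. It fixes $\wt p$, since $p$ lies on the boundary of the cylinders. Hence it is $\wt P$. It acts on $H_1(M_\infty,\Z)$ by $x\mapsto x+\sum n_j(x\cdot\wt c_j)\wt c_j$, where the sum runs over all lifts of all the $c_j$ and has finitely many non zero terms. These lifts are disjoint, so $\mathcal N^2=0$.
\end{proof}

\subsection{The normalized matrix of a segment}\label{ss.normalized}

For $h\in SL(2,\R)$, let $\wh h$ be the operator on $V$ which is equal to $h$ on $V^{st}$ and to the identity on $V^{(0)}$. To a segment $I=(h,s,h',\gamma)$ and a complex number $\theta$, we associate
$$B_I(\theta):=e^{-s}\;\wh{h'}\;\rho_{e^{i\theta}}(\gamma)\;\wh h^{-1}.$$
If $I$ is cut into consecutive segments $I_1,\dots,I_n$, then $B_I=B_{I_n}\cdots B_{I_1}$.

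Let $e_1$ be the first vector of the standard basis of $V^{st}$, and let $\Pi$ be the orthogonal projection onto $\C e_1$.

\begin{lemma}\label{l.B}
There is $C_1>1$ such that, for every segment $I$ of thick length $\ell$:
\begin{enumerate}
\item $B_I(0)\Pi=\Pi B_I(0)=\Pi$, and $\|B_I(0)-\Pi\|\leq C_1e^{-\kappa\ell}$;
\item $\|B_I(\theta)-B_I(0)\|\leq C_1^{\,\ell+1}|\theta|$ for all complex $\theta$ with $|\theta|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $B_I(0)$ preserves \eqref{e.split}. On $V^{st}$, it is equal to $e^{-s}G_s=\mathrm{diag}(1,e^{-2s})$, and $s\geq\ell$. On $V^{(0)}$, its norm is at most $Ce^{-\kappa\ell}$ by \eqref{e.forni}. This proves the first part.

Let $|\theta|\leq1$. For a piece $\gamma_i=\alpha P_j^a\beta$ given by Lemma~\ref{l.syllables}, we deduce from Lemma~\ref{l.unipotent} that
$$\|\rho_{e^{i\theta}}(\gamma_i)\|\leq C(1+|a|)\leq Ce^{s_i}.$$
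Multiplying over the pieces, we get $\|B_I(\theta)\|\leq C^{\,3\ell+4}$. The second part now follows from the Schwarz lemma, applied to the holomorphic function $B_I(\theta)-B_I(0)$.
\end{proof}

Both estimates involve only the thick length. The time spent in the cusps, which is unbounded, has disappeared.

\subsection{Products of normalized matrices}\label{ss.products}

We write a vector of $V$ as $v=v_1e_1+v'$ with $v'\perp e_1$, and we consider the cone
$$\mathcal C:=\{v\in V\,;\ \|v'\|\leq|v_1|\}.$$

\begin{proposition}\label{p.main}
There are $\theta_0\in(0,1/2)$ and $C_2>0$ such that the following holds for all $\gamma\in\Gamma$ and all real $\theta$ with $|\theta|\leq\theta_0$.
\begin{enumerate}
\item One has $\|\rho_{e^{i\theta}}(\gamma)\|\geq C_2^{-1}\|D\gamma\|^{\,1-C_2\theta^2}$.
\item There is a rotation $h\in SO(2)$, depending on $\gamma$, such that
$$\|\rho_{e^{i\theta}}(\gamma)\,v\|\geq C_2^{-1}\|D\gamma\|^{1/2}\,\|v\|\qquad\text{for all }v\in\wh h^{-1}\mathcal C.$$
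\end{enumerate}
\end{proposition}

\begin{proof}
Choose first $L\geq1$ with $C_1e^{-\kappa L}\leq1/20$, and then $\theta_0$ with $2\theta_0\,C_1^{2L+1}\leq1/20$. In this proof, $\theta$ is allowed to be complex, with $|\theta|<2\theta_0$.

If $I$ is a segment with $L\leq\ell\leq2L$, then $\|B_I(\theta)-\Pi\|\leq1/10$ by Lemma~\ref{l.B}. For $v\in\mathcal C-\{0\}$, we have $\|v\|\leq\sqrt2|v_1|$. So $w=B_I(\theta)v$ satisfies
\begin{equation}\label{e.step}
w_1=(1+\varepsilon)v_1\quad\text{with }|\varepsilon|\leq1/7,
\end{equation}
and $\|w'\|\leq|v_1|/7$. In particular $w\in\mathcal C$. If instead $\ell<L$, then \eqref{e.step} still holds, because $\Pi B_I(0)=\Pi$ and $\|B_I(\theta)-B_I(0)\|\leq1/20$.

Let now $\gamma\in\Gamma$. There are rotations $h,h'$ such that $I=(h,s,h',\gamma)$ is a segment, with $e^s=\|D\gamma\|$. If its thick length is less than $L$, we leave it whole and set $n=1$. Otherwise we cut it into $n$ segments with thick lengths in $[L,2L]$. In both cases $n\leq s+1$, and for $v\in\mathcal C-\{0\}$ we obtain
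\begin{equation}\label{e.product}
\big(B_I(\theta)v\big)_1=v_1\prod_{j=1}^n\big(1+\varepsilon_j(\theta)\big),\qquad|\varepsilon_j(\theta)|\leq1/7 .
\end{equation}
The operators $\wh h$, $\wh{h'}$ are unitary, and $\log(7/6)<1/2$. Hence \eqref{e.product} gives the second part.

For the first part, we take $v=e_1$ in \eqref{e.product}. The $\varepsilon_j$ are holomorphic functions of $\theta$, and they vanish at $0$ since each normalized matrix fixes $e_1$ when $\theta=0$. They are real when $\theta$ is purely imaginary, because $e^{i\theta}$ is then real. So the function
$$f(\theta):=\sum_{j=1}^n\log\big(1+\varepsilon_j(\theta)\big)$$
is holomorphic on the disc $|\theta|<2\theta_0$, is bounded there by $s+1$, vanishes at $0$, and has a purely imaginary derivative at $0$. By the Cauchy estimates, for real $\theta$ with $|\theta|\leq\theta_0$,
$$|\mathrm{Re}\,f(\theta)|\leq C(s+1)\,\theta^2 .$$
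We conclude that
$$\|\rho_{e^{i\theta}}(\gamma)\|\geq e^s\,\big|\big(B_I(\theta)e_1\big)_1\big|=e^{s+\mathrm{Re}f(\theta)}\geq c\,e^{s(1-C\theta^2)}.\qedhere$$
\end{proof}

\subsection{The covers $M_N$}\label{ss.covers}

We have $M_N=M_\infty/\langle z^N\rangle$. The lifts $\wt\gamma$ descend to affine maps of $M_N$. As $D\Gamma$ is a lattice, $M_N$ is a Veech surface, and $\Gamma$ is identified in this way with a subgroup of finite index of $\Aff(M_N)$.

The surface $M_N$ is a cyclic chain of $N$ copies of $M$ cut along $b_1$. A basis of its homology consists of the $N$ lifts of each of the curves $a_i,b_i$, $i\geq2$, together with two classes which are invariant under the deck group. So, for each $N$-th root of unity $\zeta\neq1$, the $\zeta$-eigenspace of the deck transformation in $H_1(M_N,\C)$ is isomorphic to $(V,\rho_\zeta)$ as a representation of $\Gamma$. This eigenspace is killed by the projection to $M$. Hence
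\begin{equation}\label{e.inclusion}
\bigoplus_{j=1}^{N-1}\rho_{\exp(2\pi ij/N)}\ \subset\ H_1^{(0)}(M_N)\otimes\C .
\end{equation}
From now on, $N\geq2\pi/\theta_0$. In particular $g_N\geq4$.

\smallskip
\emph{Part (2).} A change of norm, or the multiplication of $\phi$ by an element of a fixed finite set, affects only the constant $c_N$. So we may assume that $\phi\in\Gamma$ and that the eigenspaces of the deck group are orthogonal. If $2\pi k/N\leq\theta_0$, we apply Proposition~\ref{p.main}\,(1) to the first $k$ summands of \eqref{e.inclusion}, and get
$$\sigma_k(\phi)\geq c_N\|D\phi\|^{\,1-C_2(2\pi k/N)^2}.$$
As $g_N\leq gN$, this is the required bound, provided that $C\geq C_2(2\pi g)^2$. If $2\pi k/N>\theta_0$, then $1-C(k/g_N)^2\leq0$, provided that $C\geq(2\pi g/\theta_0)^2$. The bound then holds because the action is symplectic, so that its first $g_N-1$ singular values are bounded away from $0$.

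\smallskip
\emph{Part (3).} For $\mu$-almost every point, the orbit returns to a fixed compact set at arbitrarily large times $t$. At such a time, the cocycle is given, up to bounded factors, by an element $\phi\in\Aff(M_N)$ with $\|D\phi\|$ comparable to $e^t$. By the theorem of Oseledets, $t^{-1}\log\sigma_k(\phi)$ tends to $\lambda^\mu_{k+1}$. We conclude by Part (2).

\smallskip
\emph{Part (1).} Let $Z$ be the kernel of the action of $\Aff(M_N)$ on $H_1^{(0)}(M_N)$. If $\gamma\in\Gamma-\{1\}$, the matrices $D\gamma^n$ are unbounded. By Proposition~\ref{p.main}\,(2), so are the matrices $\rho_{\exp(2\pi i/N)}(\gamma^n)$. Hence $Z\cap\Gamma$ is trivial, and $Z$ is finite. The group $DZ$ is then a finite normal subgroup of a lattice of $SL(2,\R)$, so it is contained in $\{\pm\Id\}$. Thus any $\phi\in Z$ is a holomorphic automorphism of $M_N$, whose trace on $H_1(M_N,\R)$ is at least $2g_N-4$. Its Lefschetz number is at most $6-2g_N<0$. An automorphism other than the identity has only fixed points of index $1$, so $\phi$ is the identity.

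\smallskip
All three parts of Theorem~\ref{t.A} are established.

\begin{remark}
Faithfulness passes to every origami $M'$ which covers one of our origamis $M_N$. Indeed, a subgroup of finite index of $\Aff(M')$ descends to $M_N$, so the kernel of the action on $H_1^{(0)}(M')$ is finite, and the argument for Part (1) applies. Taking for $M'$ the cover given by a characteristic subgroup of the fundamental group of the punctured torus, we obtain faithful examples with Veech group $SL(2,\Z)$.
\end{remark}

\section{Proof of Theorem~\ref{t.B}}

In Subsection~\ref{ss.orbits}, we construct the covers with a finite orbit in cohomology. In Subsection~\ref{ss.count}, we count the affine maps which act with small norm on $H_1^{(0)}$. This count gives thinness in Subsection~\ref{ss.thin}, and it will serve again in Section~\ref{s.C}.

\subsection{Covers with a finite orbit}\label{ss.orbits}

All homeomorphisms below preserve the orientation.

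\begin{lemma}\label{l.small}
Let $Y$ be a closed surface of genus at most $2$, and let $S\subset Y$ be a finite set. Assume that $\#S\geq3$ in genus $0$, and that $S\neq\emptyset$ in genus $1$. There are a finite cover $W\to Y$, unramified outside $S$, and a non zero class $\eta_0\in H^1(W,\Z)$, whose orbit under the lifts of the homeomorphisms of $Y$ fixing $S$ pointwise is finite.
\end{lemma}

\begin{proof}
In genus $0$, let $W$ be the torus which is a cyclic triple cover of $Y$ branched over three points of $S$. A homeomorphism of the sphere which fixes these points is isotopic to the identity relative to them. So its lifts are isotopic to deck transformations, and any $\eta_0\neq0$ will do.

In genus $1$, identify $Y$ with $\R^2/\Z^2$ so that $0\in S$, and let $W$ be the Eierlegende Wollmilchsau. A homeomorphism of $Y$ which fixes $0$ is isotopic, relative to $0$, to a linear map. So its lifts are isotopic to elements of $\Aff(W)$. By Matheus--Yoccoz~\cite{MY}, this group acts on the rational $4$-dimensional space $H_1^{(0)}(W)$ through a finite group. We take for $\eta_0$ any non zero integral class vanishing on $H_1^{st}(W)$.

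In genus $2$, the statement holds with $S=\emptyset$. This is Markovi\'c's counterexample~\cite{Ma} to the Putman--Wieland conjecture.
\end{proof}

If $M$ is an origami, let $f:M\to Y=\R^2/\Z^2$ be the covering map and $S=\{0\}$. If $M$ is as in the second part of the theorem, let $f:M\to Y$ be the quotient by the involution, and let $S$ be the image of its fixed points and of the zeros of $\omega$. In both cases $(Y,S)$ satisfies the hypotheses of Lemma~\ref{l.small}. Moreover, there is a group of affine maps of $M$ whose derivatives form a lattice, and which descend to homeomorphisms of $Y$ fixing $S$ pointwise. In the first case, we take the lifts of the linear maps of the torus. In the second case, we take a subgroup of finite index in the centralizer of the involution; this centralizer has finite index in $\Aff(M)$, as there are only finitely many affine maps with derivative $-\Id$.

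Let $W$ and $\eta_0$ be given by Lemma~\ref{l.small}, and let $M'$ be a connected component of the normalized fiber product $M\times_YW$, with the translation structure lifted from $M$. The surface $Y-S$ has only finitely many covers of a given degree, so a subgroup of finite index of our group lifts to $W$. The pairs formed by such an affine map of $M$ and a lift to $W$ act on the fiber product. Those which preserve $M'$ form a group of affine maps of $M'$ whose derivatives form a lattice.

The pullback of $\eta_0$ to $M'$ is non zero and has a finite orbit under this group. This forces $M'$ to have genus at least $2$. Then $M'$ is a Veech surface, the group has finite index in $\Aff(M')$, and the primitive class proportional to the pullback of $\eta_0$ satisfies the hypothesis of Theorem~\ref{t.A}. If $M$ is an origami, so are $M'$ and its unramified covers. Only the thinness remains to be proved.

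\subsection{Counting affine maps with small action}\label{ss.count}

\begin{lemma}\label{l.count}
Let $M$ be a Veech surface and $\Gamma$ a torsion free subgroup of finite index in $\Aff(M)$. There are $\alpha<1$ and $c,C>0$ such that, for all large $T$, at least $c\,e^{2T}$ elements of $\Gamma$ have norm at most $Ce^{\alpha T}$ on $H_1^{(0)}$.
\end{lemma}

\begin{proof}
We use the notation of Subsection~\ref{ss.segments}. Let $O\subset K$ be a small compact neighborhood of $\Id$. Let $a>0$ be smaller than the Haar probability of the thick part in $SL(2,\R)/D\Gamma$. Consider the set of $h\in O$ such that $G_Th\in O\cdot D\Gamma$ and such that the orbit of $h$ spends a time at least $aT$ in $\mathcal T$ before time $T$. By mixing and the ergodic theorem, its Haar measure is bounded away from $0$ for large $T$.

Each such $h$ gives a segment $(h,T,h',\gamma)$ with $h'\in O$. By \eqref{e.forni}, the norm of $\gamma$ on $H_1^{(0)}$ is at most $Ce^{(1-\kappa a)T}$. If $h_1$ and $h_2$ give the same $\gamma$, then $h_1h_2^{-1}$ belongs to
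$$OO^{-1}\cap G_{-T}\,OO^{-1}G_T,$$
a set of measure at most $Ce^{-2T}$. So we obtain at least $c\,e^{2T}$ distinct elements $\gamma$.
\end{proof}

This is to be compared with the following classical fact. If a group acts properly by isometries on the hyperbolic plane of curvature $-1$, then the number of its elements which move a given point $o$ by at most $r$ is $O(e^{r})$. In particular,
\begin{equation}\label{e.fuchsian}
\text{a discrete subgroup of $SL(2,\R)$ has $O(X^2)$ elements of norm at most $X$.}
\end{equation}

\subsection{Thinness}\label{ss.thin}

We recall a theorem of Deligne~\cite[4.2.9]{De}: for a smooth projective family over a connected complex algebraic curve, the identity component of the Zariski closure of the monodromy group is semisimple. It applies to the action of the affine group of a Veech surface on homology, and hence to any subrepresentation.

\begin{proposition}\label{p.thin}
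If the affine group of an origami acts faithfully on $H_1^{(0)}$, then the Kontsevich--Zorich monodromy is thin.
\end{proposition}

\begin{proof}
Assume that it is arithmetic. Then a free subgroup $\Gamma$ of finite index in the affine group is identified with an arithmetic subgroup of a connected semisimple $\Q$-group $\mathbf G$. Let $\mathcal X$ be the symmetric space of $\mathbf G(\R)$. By Borel--Serre~\cite{BS}, the cohomological dimension of $\Gamma$ is $\dim\mathcal X-\mathrm{rk}_\Q\,\mathbf G$. Therefore $\mathcal X$ is not a point, and
$$\dim\mathcal X-\mathrm{rk}_\R\,\mathbf G\leq1 .$$
The left-hand side is the dimension of the unipotent factor in the Iwasawa decomposition. So $\mathcal X$ is the hyperbolic plane, and $\mathbf G(\R)$ is locally the product of $SL(2,\R)$ by a compact group.

The factor $SL(2,\R)$ acts non trivially on $H_1^{(0)}$, so its highest weight there is at least $1$. Hence $\|\gamma|_{H_1^{(0)}}\|\geq c\,e^{d(o,\gamma o)/2}$ for $\gamma\in\Gamma$, where $o\in\mathcal X$ is a base point. As $\Gamma$ acts properly on $\mathcal X$, only $O(e^{2\alpha T})$ of its elements have norm at most $Ce^{\alpha T}$. This contradicts Lemma~\ref{l.count}.
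\end{proof}

Together with Subsection~\ref{ss.orbits} and Theorem~\ref{t.A}, this proves Theorem~\ref{t.B}.

\section{Proof of Theorem~\ref{t.C}}\label{s.C}

We construct an invariant real symplectic structure in Subsection~\ref{ss.real}, and determine the Zariski closure in Subsection~\ref{ss.dense}.

Let $M$ be the Eierlegende Wollmilchsau. We use two facts from~\cite[Section 2]{MY}. First, $\Aff(M)$ acts on $H_1^{(0)}$ through a finite group. So $\eta$ has a finite orbit, and we can keep the notation of Section~\ref{s.A}, with $V=\C^4$. Second, the element $-1$ of the quaternion group is a translation $\tau$ of order $2$ which is central in $\Aff(M)$, fixes the zeros of $\omega$, and acts by $-\Id$ on $H_1^{(0)}$. In particular $\tau^*\eta=-\eta$.

We put $\zeta=\exp(2\pi i/N)$, with $N$ large. By Proposition~\ref{p.main}\,(2), only finitely many elements of $\Gamma$ are sent by $\rho_\zeta$ into a given bounded set. So $\rho_\zeta$ is faithful and has discrete image.

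\subsection{The real symplectic structure}\label{ss.real}

Let $J$ be the lift of $\tau$ to $M_\infty$ which fixes $\wt p$. It satisfies $J^2=\Id$ and $Jz=z^{-1}J$, and it commutes with the lifts $\wt\gamma$. Denote by a bar the involution $z\mapsto z^{-1}$ of $R$. The formula
$$\langle x,y\rangle:=\sum_{n\in\Z}(x\cdot z^ny)\,z^n$$
defines a $\Gamma$-invariant skew-Hermitian form on $\mathcal V$. For a suitable choice of the lifts $\wt a_i,\wt b_i$, its matrix is the standard symplectic matrix. As $J$ preserves the orientation, we have $\langle Jx,Jy\rangle=\overline{\langle x,y\rangle}$.

We now set $z=\zeta$, so that the bar becomes complex conjugation. Then $J$ induces an antilinear involution of $V$ which commutes with $\rho_\zeta$. Its fixed space $V_\R$ has real dimension $4$. The restriction of $\langle\cdot,\cdot\rangle$ to $V_\R$ is real, skew-symmetric and non degenerate. Thus $\rho_\zeta$ is the complexification of a representation
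$$\Gamma\longrightarrow Sp(V_\R)\simeq Sp(4,\R).$$
By \eqref{e.inclusion}, the space $V$ is the $\zeta$-eigenspace of the deck transformation in $H_1(M_N,\C)$. As $\zeta$ is not real, taking real parts embeds $V_\R$ equivariantly in $H_1^{(0)}(M_N)$.

\subsection{The Zariski closure}\label{ss.dense}

Let $\mathbf G\subset Sp(4,\C)$ be the identity component of the Zariski closure of $\rho_\zeta(\Gamma)$. It is semisimple by Deligne's theorem. The group $\Gamma':=\rho_\zeta^{-1}(\mathbf G)$ has finite index in $\Gamma$.

\begin{lemma}\label{l.irreducible}
For large $N$, the group $\mathbf G$ acts irreducibly on $V$.
\end{lemma}

\begin{proof}
Fix, independently of $N$, three elements $\gamma_1,\gamma_2,\gamma_3\in\Gamma$ whose derivatives are hyperbolic and have distinct expanding directions. Each $\rho_1(\gamma_j)$ has a unique eigenvalue of largest modulus. It is simple, of modulus $>1$, and its eigenline lies in $V^{st}$. For large $N$, the matrix $\rho_\zeta(\gamma_j)$ also has a unique and simple eigenvalue of largest modulus, still $>1$. The corresponding eigenline $E_j$ is close to the previous one. By uniqueness, $E_j$ is invariant under $J$.

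Suppose that $V$ is reducible. The space of vectors fixed by $\mathbf G$ is symplectic, so its dimension is even. Hence $V$ is the direct sum of this space and of at most two irreducible planes. A power of $\gamma_j$ belongs to $\Gamma'$, and has $E_j$ as eigenline for a simple eigenvalue of modulus $>1$. So $E_j$ is contained in one of these planes, and one plane $U$ contains two of the three lines.

The plane $U$ is spanned by these two lines. It is therefore invariant under $J$, and it is as close as we wish to $V^{st}$ when $N$ is large. In particular, for every rotation $h$, it contains a non zero vector of $\wh h^{-1}\mathcal C$. By Proposition~\ref{p.main}\,(2),
$$\|\rho_\zeta(\gamma)|_U\|\geq C_2^{-1}\|D\gamma\|^{1/2}\qquad\text{for all }\gamma\in\Gamma'.$$
So $\Gamma'$ acts faithfully on the real plane $U\cap V_\R$, as a discrete subgroup of $SL(2,\R)$. This plane embeds in $H_1^{(0)}(M_N)$. Lemma~\ref{l.count}, applied to $M_N$ and $\Gamma'$, now contradicts \eqref{e.fuchsian}.
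\end{proof}

A connected semisimple irreducible subgroup of $Sp(4,\C)$ is either the whole group, or the image of $SL(2,\C)$ in the third symmetric power. In the second case, every unipotent element other than the identity has a single Jordan block. Let $P\in\Gamma'$ be a multitwist. Its image is not the identity, as $\rho_\zeta$ is faithful, and $(\rho_\zeta(P)-\Id)^2=0$ by Lemma~\ref{l.unipotent}. Hence $\mathbf G=Sp(4,\C)$, which finishes the proof of Theorem~\ref{t.C}.

\end{document}
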